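\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\T}{\mathbb T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Merging Fisher--Hartwig singularities: a proof by differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Krasovsky expressed the large $n$ behavior of $n\times n$ Toeplitz determinants with two Fisher--Hartwig singularities at distance $2t$, uniformly as $t\to0$, through a Painlev\'e V transcendent. We give a short proof of their theorem. It covers their whole range of complex parameters and includes the expansions of the transcendent at zero and at infinity. For bounded $nt$ we expand an explicit determinant. For large $nt$ we treat the exact differential equation in $t$ as a perturbed harmonic oscillator. No model Riemann--Hilbert problem or local parametrix is needed. We take as known the classical Fisher--Hartwig formula for fixed $t$.
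\end{abstract}

\tableofcontents

\section{Introduction}

For an integrable function $f$ on the unit circle $\T$, with Fourier coefficients $\hat f_j$, let $D_n(f)=\det(\hat f_{j-k})_{j,k=0}^{n-1}$. This paper concerns the symbols
\begin{equation}\label{symbol}
f_t=e^{V}w_t,\qquad w_t(z)=\prod_{j=1}^2\Big(1-\frac z{z_j}\Big)^{a_j}\Big(1-\frac{z_j}z\Big)^{b_j},\qquad z_1=e^{it},\quad z_2=e^{-it},
\end{equation}
where $0\le t<\pi$, the branches are principal, and $a_j=\al_j+\bt_j$, $b_j=\al_j-\bt_j$. The $j$th factor of $w_t(e^{i\theta})$ equals $|z-z_j|^{2\al_j}e^{i\bt_j(\theta-\arg z_j-\pi)}$ for $0<\theta-\arg z_j<2\pi$, so it is the usual Fisher--Hartwig (FH) singularity. The function $V=\sum V_kz^k$ is analytic near $\T$, and we put $V_\pm(z)=\sum_{k\ge1}V_{\pm k}z^{\pm k}$. We abbreviate
\begin{gather*}
\al=\al_1+\al_2,\qquad\bt=\bt_1+\bt_2,\qquad a=\al+\bt,\qquad b=\al-\bt,\\
\de=\bt_1-\bt_2,\qquad\Delta=2(\bt_1\bt_2-\al_1\al_2),\qquad\chi=2(\al_2\bt_1-\al_1\bt_2).
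\end{gather*}

Suppose that
\begin{equation}\label{cond1}
\Re\al_j>-\tfrac12,\qquad|\Re\de|<1,\qquad a_j,b_j\notin\{-1,-2,\dots\},\qquad j=1,2.
\end{equation}
For a \emph{fixed} $t\in(0,\pi)$, the FH formula (Ehrhardt \cite{Ehr}; see \cite[Theorem 1.1]{DIK}) states that
\begin{equation}\label{FH}
D_n(w_t)=(2\sin t)^{\Delta}e^{i\chi(t-\pi/2)}\prod_{j=1}^2n^{\al_j^2-\bt_j^2}\,\frac{G(1+a_j)G(1+b_j)}{G(1+2\al_j)}\,(1+o(1)),\qquad n\to\infty,
\end{equation}
where $G$ is Barnes' function. At $t=0$ there is a single singularity, with parameters $\al,\bt$. We assume that it is also nondegenerate:
\begin{equation}\label{cond2}
\Re\al>-\tfrac12,\qquad a,b\notin\{-1,-2,\dots\}.
\end{equation}
Then $D_n(w_0)$ is of order $n^{\al^2-\bt^2}$, so (\ref{FH}) cannot in general be uniform as $t\to0$.

The transition between the two regimes was found by Claeys and Krasovsky \cite{CK}. They introduce a model Riemann--Hilbert (RH) problem for Painlev\'e V, prove a vanishing lemma for it, and solve it asymptotically at both ends with confluent and Gauss hypergeometric parametrices. They then perform two steepest descent analyses for the orthogonal polynomials and integrate a differential identity. Later work has gone in other directions. Fahs \cite{Fahs} allows any number of singularities, for positive symbols and up to a bounded factor. Bounds of that type have since been obtained without RH problems in \cite{AN}, and for related symbols in \cite{BD}. The probabilistic method of \cite{CMNN} gives precise asymptotics for approaching real root singularities in every circular beta ensemble. To our knowledge, the argument of \cite{CK} has remained the only proof of the full theorem. Our aim is to give a simpler one.

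\subsubsection*{Statement of results}

Let $\mathcal P\subset\mathbb C^4$ be the set of $(\al_1,\al_2,\bt_1,\bt_2)$ satisfying (\ref{cond1}) and (\ref{cond2}). It is a convex open set with some complex hyperplanes removed, so it is connected. Put
\begin{gather}
c=e^{i\pi\de}-\frac{e^{i\pi\bt}\sin2\pi\al_1+e^{-i\pi\bt}\sin2\pi\al_2}{\sin2\pi\al},\label{c}\\
\tau_0=\frac c{2\pi}\,\frac{\Ga(1+a)\Ga(1+b)\Ga(1+2\al_1)\Ga(1+2\al_2)}{\Ga(1+2\al)^2\,\Ga(2+2\al)},\notag\\
c_-=e^{i\pi\al}\frac{\Ga(1+b_1)\Ga(1+a_2)}{\Ga(a_1)\Ga(b_2)},\qquad
c_+=e^{-i\pi\al}\frac{\Ga(1+a_1)\Ga(1+b_2)}{\Ga(b_1)\Ga(a_2)}.\notag
\end{gather}
We begin with the transcendent.

\begin{theorem}\label{thmPV}
For parameters in $\mathcal P$, the limit $\tau(x)=\lim_{n\to\infty}D_n(w_{x/n})/D_n(w_0)$ exists for $x>0$ and extends holomorphically to $\Re x>0$. The function
\begin{equation}\label{defsigma}
\si(s)=\si_0+i\de x+x\frac{\tau'(x)}{\tau(x)},\qquad s=-2ix,\qquad\si_0=2\al_1\al_2-\tfrac12\bt^2,
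\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] It solves the $\si$-form of the Painlev\'e V equation,
\begin{equation}\label{PV}
s^2\si_{ss}^2=(\si-s\si_s+2\si_s^2)^2-4\big((\si_s-\tfrac\bt2)^2-\al_1^2\big)\big((\si_s+\tfrac\bt2)^2-\al_2^2\big).
\end{equation}
\item[(b)] As $s\to-i0_+$, if $2\al\notin\{0,1,2,\dots\}$,
\[
\si(s)=\si_0-\frac{(\al_1-\al_2)\bt}{2\al}\,s+\tau_0|s|^{1+2\al}+O(|s|^2)+O(|s|^{2+4\Re\al}).
\]
Otherwise $\si(s)=\si_0+O(|s\ln|s||)$.
\item[(c)] As $s\to-i\infty$, with the upper signs if $\Re\de\ge0$ and the lower signs if $\Re\de<0$,
\[
\si(s)=-\frac\de2s-\frac{\de^2}2\pm\frac{s\gamma}{1+\gamma}+O(|s|^{-1+|\Re\de|}),\qquad\gamma=c_\mp|s|^{-2\pm2\de}e^{\mp i|s|}.
\]
\item[(d)] The set $\Omega$ of its poles on $-i\mathbb R^+$ is finite. If $\al_1,\al_2\in\mathbb R$ and $\bt_1,\bt_2\in i\mathbb R$, then $\Omega$ is empty and $\si$ is real on $-i\mathbb R^+$.
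\end{itemize}
\end{theorem}

The main result is the following.

\begin{theorem}\label{thmT}
Let the parameters lie in $\mathcal P$, and fix $t_0\in(0,\pi)$. As $n\to\infty$,
\begin{multline}\label{main}
\ln D_n(f_t)=\ln D_n(f_0)-i\de nt+\int_0^{-2int}\frac{\si(s)-\si_0}{s}\,ds+\Delta\ln\frac{\sin t}t+i\chi t\\
-\sum_{j=1}^2\Big[b_j\big(V_+(z_j)-V_+(1)\big)+a_j\big(V_-(z_j)-V_-(1)\big)\Big]+o(1),
\end{multline}
uniformly for $0<t\le t_0$ with $-2int$ bounded away from $\Omega$. The path of integration avoids the poles of $\si$, and logarithms are taken modulo $2\pi i$. In particular, if $\al_1,\al_2,\al_1+\al_2>-\frac12$ and $\bt_1,\bt_2\in i\mathbb R$, then (\ref{main}) is uniform on all of $(0,t_0]$.
\end{theorem}

\begin{remark}
These statements comprise Theorems 1.1, 1.5 and 1.8 of \cite{CK}. In the notation used there, $b_\pm=e^{V_\pm}$ and $|||\bt|||=|\Re\de|$, and the bracket in $\tau_0$ equals $-c$. By (\ref{defsigma}), the second and third terms on the right of (\ref{main}) add up to $\ln\tau(nt)$. We do not reproduce the explicit bound on the $o(1)$ term given in \cite[Proposition 8.1]{CK}, nor the separate theorem there on the boundary case $|\Re\de|=1$.
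\end{remark}

\subsubsection*{Outline}

Section \ref{secODE} derives an exact differential equation for $D_n(w_t)$. Section \ref{secsmall} treats bounded $nt$ by writing $D_n(w_t)/D_n(w_0)$ as a determinant with explicit, rapidly decaying entries. Section \ref{seclarge} carries this information from bounded $nt$ to $t=t_0$ by means of three almost conserved quantities of the equation. Section \ref{secV} restores the factor $e^V$ and completes the proofs. The only RH problem to be solved there has jumps close to the identity on two fixed circles.

The results we quote are (\ref{FH}), Szeg\H o's theorem on $D_{n+1}/D_n$ for nonnegative symbols, and the algebraic facts in Section \ref{secY}. Formula (\ref{FH}) is used at fixed $t$ only, to identify constants of integration.

Several ingredients have a history. The equation of Section \ref{secODE} is a form of Painlev\'e VI, obtained from the Schlesinger system as in \cite{JM}. Its connection with $D_n(w_t)$ is due to Forrester and Witte \cite{FW1}, who also split the moments into analytic and non-analytic parts to obtain boundary conditions at fixed $n$ \cite{FW2}. The limit to Painlev\'e V was taken formally in \cite{KW}. Logarithmic curves like those of Section \ref{seclarge} appear in the study of Painlev\'e V in \cite{AK,Sh}. Continuation from small values of the parameters is also used in \cite{CMNN}. Proposition \ref{propV} is a relative Szeg\H o theorem in the sense of \cite{DK}, where the reference weight is positive. What we add is the uniform integration of the finite $n$ equation, and the estimates that turn these ingredients into a proof.

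\section{Orthogonal polynomials and a differential equation}\label{secODE}

In this section we assume only that $\Re\al_j>-1/2$ and $0<t<\pi$.

\subsection{The matrix $Y$}\label{secY}

Let $f$ be of the form (\ref{symbol}), with $D_n(f)\ne0$. Writing $\xi$ for the argument of a symbol, set
\begin{equation}\label{defY}
\begin{gathered}
Y_{11}(z)=\frac{D_n((z-\xi)f)}{D_n(f)},\qquad Y_{21}(z)=-z^{n-1}\frac{D_{n-1}((z^{-1}-\xi^{-1})f)}{D_n(f)},\\
Y_{k2}(z)=\frac1{2\pi i}\int_\T\frac{Y_{k1}(\xi)f(\xi)}{\xi^n(\xi-z)}\,d\xi,\qquad k=1,2.
\end{gathered}
\end{equation}
This is the standard matrix of orthogonal polynomials and their Cauchy transforms \cite{FIK,BDJ,DIK}. With $\si_3=\operatorname{diag}(1,-1)$, and $Y_+$ the boundary value from inside, it satisfies
\begin{equation}\label{jump}
\det Y=1,\qquad Y_+=Y_-\begin{pmatrix}1&z^{-n}f\\0&1\end{pmatrix}\ \text{on }\T,\qquad Y(z)=(I+O(z^{-1}))z^{n\si_3}\ \text{at }\infty.
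\end{equation}
Heine's formulae give
\begin{equation}\label{Y0}
Y_{11}(0)Y_{22}(0)=D_n(\xi f)D_n(\xi^{-1}f)/D_n(f)^2.
\end{equation}
By the Christoffel--Darboux formula, the complex measure $d\mathfrak n=\frac1{2\pi i}\xi^{-n}f\,(Y^{-1}Y_z)_{21}d\xi$ on $\T$ has mass $n$, and for a symbol depending on a parameter $\lambda$,
\begin{equation}\label{var}
\partial_\lambda\ln D_n(f)=\int\partial_\lambda\ln f\,d\mathfrak n,\qquad R(z):=(Y^{-1}Y_z)_{11}=\int\frac{d\mathfrak n(\xi)}{z-\xi}.
\end{equation}
The two sides of the second identity have the same jump by (\ref{jump}), and both vanish at infinity.

\subsection{The differential equation}

Now take $f=w_t$ and $D_n=D_n(w_t)$. For traceless matrices let $\ip X{\tilde X}=\frac12\operatorname{tr}X\tilde X$. Set
\[
\omega=\partial_z\ln(z^{-n}w_t)=\sum_{j=1}^2\frac{2\al_j}{z-z_j}-\frac{n+b}z,\qquad\Pi=Y\si_3Y^{-1},\qquad A=Y_zY^{-1}+\tfrac12\omega\Pi.
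\]

\begin{lemma}\label{lemA}
We have $A=\frac{A_0}z+\frac{A_1}{z-z_1}+\frac{A_2}{z-z_2}$, where
\[
A_0=-\tfrac{n+b}2\Pi(0),\qquad A_\infty:=A_0+A_1+A_2=\tfrac{n+a}2\si_3,\qquad\ip{A_j}{A_j}=\al_j^2\quad(j=1,2).
\]
Up to a common term $[B_\infty,A_j]$, with $B_\infty$ diagonal,
\begin{equation}\label{Schl}
\partial_tA_1=i[A_0,A_1]+\cot t\,[A_2,A_1],\qquad\partial_tA_2=-i[A_0,A_2]+\cot t\,[A_1,A_2].
\end{equation}
Moreover,
\begin{equation}\label{loop}
\ip AA-\tfrac14\omega^2=R(R+\omega)+\tfrac14\det\Pi_z=\sum_{j=1}^2\frac{na_j}{z(z-z_j)}+\frac{\sin t\;\partial_t\ln D_n}{z(z-z_1)(z-z_2)}.
\end{equation}
\end{lemma}

\begin{proof}
All the assertions are analytic in the parameters, so we may assume $\Re\al_j>1$. Then $Y$ is $C^1$ in $z$ and $t$ up to $\T$. By (\ref{jump}), neither $A$ nor $B=(\partial_tY)Y^{-1}+\frac12(\partial_t\ln w_t)\Pi$ has a jump. Liouville's theorem gives the form of $A$, with $A_j=\al_j\Pi(z_j)$, and $B=B_\infty-\sum_j\frac{(\partial_tz_j)A_j}{z-z_j}$. The residues of the compatibility condition $\partial_tA=B_z+[B,A]$ give (\ref{Schl}).

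The first equality in (\ref{loop}) follows from $Y^{-1}AY=Y^{-1}Y_z+\frac12\omega\si_3$ and $Y^{-1}\Pi_zY=[Y^{-1}Y_z,\si_3]$. The function in (\ref{loop}) is therefore rational, has at most simple poles at $0,z_1,z_2$, and is $O(z^{-2})$ at infinity. So it is determined by its residues $2\al_jR(z_j)$ at $z_j$. Since $\partial_{z_j}\ln w_t=\frac{2\al_j}{z_j-z}-\frac{a_j}{z_j}$, (\ref{var}) gives $2\al_jR(z_j)=\partial_{z_j}\ln D_n+na_j/z_j$. Finally, rotation invariance gives $z_1\partial_{z_1}\ln D_n=-z_2\partial_{z_2}\ln D_n=\frac1{2i}\partial_t\ln D_n$.
\end{proof}

The natural large parameter is $N=n+\al$. Put
\[
x=Nt,\qquad{}'=\frac d{dx},\qquad\ka=\frac{\cot t}N,\qquad\rho=\frac1{N\sin t},
\]
so that $\ka'=-\rho^2$, $\rho'=-\ka\rho$ and $\rho^2=\ka^2+N^{-2}$. Let also
\[
\mu=\al_1^2+\al_2^2,\qquad\nu=\al_1^2-\al_2^2,\qquad U_0(h)=\mu+\tfrac12(\bt^2-h^2),
\]
and note that $U_0(\de)=\al^2+\Delta$. With $X_0=A_\infty+A_0$ and $X_\pm=A_1\pm A_2$, define
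\[
U=\ip{X_+}{X_+},\qquad m=N^{-1}\ip{X_0}{X_-},\qquad h=m-i\ka U.
\]
Since $X_+=A_\infty-A_0$, Lemma \ref{lemA} shows that the Gram matrix of $X_0,X_+,X_-$ is
\begin{equation}\label{Gram}
\mathcal G=\begin{pmatrix}N^2+\bt^2-U&N\bt&Nm\\N\bt&U&\nu\\Nm&\nu&2\mu-U\end{pmatrix}.
\end{equation}

\begin{proposition}\label{propODE}
The following identities hold:
\begin{gather}
\partial_t\ln D_n=iN(h-\de)-\al^2\cot t+i\chi,\label{diffid}\\
U=\bt^2+(n+a)(n+b)\,D_n(\xi w_t)D_n(\xi^{-1}w_t)/D_n^2,\label{Ushift}\\
h'=i\rho^2U,\label{heq}\\
\tfrac14U'^2=(U-2\mu)(U-\bt^2)(N^{-2}U-1)-m^2U+2\nu\bt m+\nu^2\big(N^{-2}(U-\bt^2)-1\big),\label{cubic}\\
U''+4U=4U_0(h)-8i\ka hU+4i\ka\nu\bt+6\rho^2U^2+N^{-2}\big(4\mu\bt^2+2\nu^2-4(2\mu+\bt^2)U\big).\label{Ueq}
\end{gather}
\end{proposition}

\begin{proof}
Apply $z_1\operatorname{Res}_{z_1}-z_2\operatorname{Res}_{z_2}$ to the outer members of (\ref{loop}). As $2\ip{A_0}{X_-}=Nm-\nu$ and $2\ip{A_1}{A_2}=U-\mu$, we get
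\[
Nm-\nu-i(U-\al^2)\cot t+(n+b)(\al_1-\al_2)=n(a_1-a_2)-i\,\partial_t\ln D_n,
\]
which is (\ref{diffid}). Formula (\ref{Ushift}) follows from $X_+=A_\infty-A_0$, $\Pi_{11}=2Y_{11}Y_{22}-1$ and (\ref{Y0}).

The commutators with $B_\infty$ do not affect inner products. Omitting them, (\ref{Schl}) reads
\[
\partial_tX_+=-\partial_tX_0=i[A_0,X_-],\qquad\partial_tX_-=i[A_0,X_+]+\cot t\,[X_+,X_-].
\]
Let $W=\ip{X_0}{[X_+,X_-]}$. Using $X_0=2A_0+X_+$ we obtain $\partial_tU=-iW$ and $N\partial_tm=W\cot t$. Hence $m'=i\ka U'$, which is (\ref{heq}). The triple product satisfies $W^2=-4\det\mathcal G$, which is (\ref{cubic}).

Differentiating (\ref{cubic}), dividing by $U'$ and substituting $m=h+i\ka U$ gives (\ref{Ueq}). It suffices to do this for generic parameters, and for those $U'\not\equiv0$. Indeed, for $a_1=b_2=1$, $a_2=b_1=0$ one has $D_n=e^{-int}\sin Nt/\sin t$ and $U=N^2\sin^2t/\sin^2Nt$.
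\end{proof}

Parametrizing the arcs $(-t,t)$ and $(t,2\pi-t)$ by a fixed interval shows that the Fourier coefficients of $w_t$ are holomorphic in the parameters and in $t$, for $0<\Re t<\pi$. Through (\ref{diffid}) and (\ref{heq}), the functions $h$ and $U$ extend meromorphically to this strip, and (\ref{cubic}), (\ref{Ueq}) persist. Wherever $h$ is finite, $D_n\neq0$.

\section{Asymptotics for bounded $nt$}\label{secsmall}

\subsection{Convergence}

\begin{proposition}\label{propsmall}
The functions $\tau_n(x)=D_n(w_{x/n})/D_n(w_0)$ converge to a function $\tau(x)$, uniformly on bounded subsets of $\Re x>0$ and locally uniformly in $\mathcal P$. For some $\epsilon>0$ we have $\tau_n(x)=1+O(|x|^\epsilon)$ as $x\to0$, uniformly for large $n$. If $2\al\notin\mathbb Z$, then
\begin{equation}\label{tausmall}
\ln\tau(x)=i\Big(\frac{(\al_1-\al_2)\bt}\al-\de\Big)x+\frac{\tau_0}{1+2\al}(2x)^{1+2\al}+O\big(|x|^2+|x|^{2+4\Re\al}\big).
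\end{equation}
If $2\al\in\mathbb Z$, then $\ln\tau(x)=O(|x\ln|x||)$.
\end{proposition}

\begin{proof}
Here $t=x/n$. Assume first that $2\al\notin\mathbb Z$.

\emph{Moments.} Let $y=1-z$, $\hat y=1-z^{-1}$ and $H_{kl}(t)=\int_0^{2\pi}y^l\hat y^kw_t\frac{d\theta}{2\pi}$, where $z=e^{i\theta}$. A triangular change of bases gives $D_n(w_t)=\det(H_{kl}(t))_{k,l=0}^{n-1}$. At $t=0$ the beta integral gives
\[
H_{kl}:=H_{kl}(0)=\frac{\Ga(1+2\al+k+l)}{\Ga(1+a+l)\Ga(1+b+k)},
\]
and we use this formula to define $H_{kl}$ for $l<0$ as well. On the long arc $t<\theta<2\pi-t$,
\[
w_t=e^{-it(a_1-a_2)}w_0\,g(y),\qquad g(y)=\prod_{j=1}^2\Big(1-\frac{1-z_j}y\Big)^{2\al_j}=\sum_{p\ge0}g_py^{-p}.
\]
We claim that for small $t$, with $c$ from (\ref{c}),
\begin{gather}
H_{kl}(t)=e^{-it(a_1-a_2)}\sum_{p\ge0}g_pH_{k,l-p}+c\,I_{kl},\label{split}\\
I_{kl}=\int_{-t}^ty^l\hat y^k\Big(2\sin\frac{t-\theta}2\Big)^{2\al_1}\Big(2\sin\frac{t+\theta}2\Big)^{2\al_2}e^{i\bt\theta-i\de t}\,\frac{d\theta}{2\pi}.\notag
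\end{gather}
To see this, regularize $\int_0^{2\pi}$ as follows. Replace $\int_0^1$ by $(e^{4\pi i\al}-1)^{-1}$ times the integral counterclockwise around $|\theta|=1$, starting at $\theta=1$, and do the mirror image of this at $2\pi$. For the integrand $y^l\hat y^kw_0$ this is the analytic continuation in $\al$ of the ordinary integral, so it gives $H_{kl}$ for every integer $l$. Now apply it to $y^l\hat y^kw_t$, continued from the long arc. The series for $g$ converges uniformly on the contour, so we obtain the first term of (\ref{split}). On the other hand, collapsing the two circles onto their horizontal diameters gives the integral over the long arc plus
\[
\Big(e^{-i\pi\bt}\frac{\sin2\pi\al_2}{\sin2\pi\al}+e^{i\pi\bt}\frac{\sin2\pi\al_1}{\sin2\pi\al}\Big)I_{kl}.
\]
The short arc contributes $e^{i\pi\de}I_{kl}$ to $H_{kl}(t)$. This proves (\ref{split}) for small $t>0$, and hence for small $t$ with $\Re t>0$.

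\emph{The matrix $H=(H_{kl})_{k,l=0}^{n-1}$.} Let $\lambda_l=\Ga(1+2\al+l)/\Ga(1+a+l)$. Then $H_{kl}/\lambda_l$ is a polynomial in $l$ of degree $k<n$. Lagrange interpolation at $0,\dots,n-1$ gives, for $p\ge1$,
\[
H_{k,-p}=\sum_{j<n}H_{kj}\pi_{jp},\qquad\pi_{jp}=(-1)^j\frac{\lambda_{-p}}{\lambda_j}\,\frac p{p+j}\binom{n-1}j\binom{n+p-1}p.
\]
Up to diagonal factors, $H$ is the moment matrix of the Laguerre weight $r^{2\al}e^{-r}$. The norms and coefficients of the Laguerre polynomials therefore give
\begin{gather}
D_n(w_0)=\prod_{k<n}\frac{k!\,\Ga(1+2\al+k)}{\Ga(1+a+k)\Ga(1+b+k)}\ne0,\label{D0}\\
(H^{-1})_{jk}=\frac{(-1)^{j+k}\Ga(1+a+j)\Ga(1+b+k)}{\Ga(1+2\al+j)\Ga(1+2\al+k)}\sum_{l<n}\frac{\Ga(1+2\al+l)}{l!}\binom lj\binom lk.\notag
\end{gather}

\emph{The determinant.} By (\ref{split}), $n^{l-j}(H^{-1}H(t))_{jl}=e^{-it(a_1-a_2)}(T+L)_{jl}$. Here $T$ is upper unitriangular with entries $T_{jl}=n^{l-j}g_{l-j}$, and
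\[
L_{jl}=n^{l-j}\sum_{p\ge1}g_{l+p}\pi_{jp}+c\,e^{it(a_1-a_2)}n^{l-j}\sum_{k<n}(H^{-1})_{jk}I_{kl}.
\]
Thus $\tau_n(x)=e^{-ix(a_1-a_2)}\det(I+K)$ with $K=LT^{-1}$, and $T^{-1}$ is formed from $1/g$ as $T$ is from $g$.

Let $x$ be bounded and $n$ large. The coefficients of $y^{-p}$ in $g^{\pm1}$ are at most $(C|t|)^p$ in modulus, and
\begin{gather*}
|\lambda_{-p}/\lambda_j|\le C^{p+j},\qquad\sum_{p\ge1}\binom{n+p-1}p(C|t|)^p=(1-C|t|)^{-n}-1=O(|x|),\\
|I_{kl}|\le C|t^{1+2\al}|(C|t|)^{k+l},\qquad|(H^{-1})_{jk}|\le C|n^{1+2\al}|\frac{(Cn)^{j+k}}{j!\,k!}.
\end{gather*}
With $\varepsilon=|x|+|x^{1+2\al}|$ it follows that
\[
|L_{jl}|,\ |K_{jl}|\le C\varepsilon\,\frac{C^j}{j!}\,(C|x|)^l.
\]
The quantities $n^pg_p$, $n^{-j-p}\pi_{jp}$, $n^{1+2\al+k+l}I_{kl}$ and $n^{-1-2\al-j-k}(H^{-1})_{jk}$ have limits as $n\to\infty$. By dominated convergence, so does each $K_{jl}$. By Hadamard's inequality, the principal minors of $K$ of order $k$ have a majorant independent of $n$ whose sum is at most $k^{k/2}(C\varepsilon)^k/k!$. So $\det(I+K)$, which is the sum of all principal minors, converges, and
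\[
\det(I+K)=1+L_{00}+O(\varepsilon^2)=1+O(\varepsilon).
\]
Finally, $g_1\sim2it(\al_1-\al_2)$ and $\pi_{01}=na/(2\al)$, while
\[
(H^{-1})_{00}\sim\frac{\Ga(1+a)\Ga(1+b)}{\Ga(1+2\al)^2}\,\frac{n^{1+2\al}}{1+2\al},\qquad I_{00}\sim\frac{(2t)^{1+2\al}}{2\pi}\,\frac{\Ga(1+2\al_1)\Ga(1+2\al_2)}{\Ga(2+2\al)}.
\]
Inserting these in $L_{00}$ gives (\ref{tausmall}).

\emph{Integer $2\al$.} By (\ref{D0}), $\tau_n$ is holomorphic on all of $\mathcal P$. Move $\al_1$ around a small circle centered at the given value. All the estimates above are uniform on this circle. The convergence and the bound $\tau_n=1+O(|x|^\epsilon)$ pass to the center by the maximum principle. So does the bound $\tau=1+O(|x|)$ if $2\al\ge1$ at the center. If $\al=0$ at the center, then on the circle $\tau-1$ equals the two explicit terms of (\ref{tausmall}) up to $O(|x|^{3/2})$. Their coefficients have at most simple poles at the center, so their mean over the circle is $O(|x\ln|x||)$.
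\end{proof}

\subsection{The limiting equation. Proof of Theorem \ref{thmPV}(a),(b)}\label{seclimit}

Part (b) follows from Proposition \ref{propsmall} by Cauchy's estimates on the discs of radius $x/2$ about $x>0$.

From now on $x=Nt$ again. Since $N/n\to1$, we also have $D_n(w_{x/N})/D_n(w_0)\to\tau(x)$ locally uniformly. So, away from the zeros of $\tau$, the functions $h$ and $U$ converge together with their derivatives. The limits satisfy $i(h-\de)=\tau'/\tau+\al^2/x$, as well as (\ref{heq})--(\ref{Ueq}) with $N^{-1}=0$ and $\ka=\rho=1/x$. We call this the case $n=\infty$. In this case
\begin{equation}\label{sigmah}
\si=ixh-\mu-\tfrac12\bt^2,
\end{equation}
and hence $\si_s=-m/2$, $s\si_{ss}=-iU'/2$ and $\si-s\si_s+2\si_s^2=U-U_0(m)$. Completing the square in (\ref{cubic}) gives
\[
-\tfrac14U'^2=(U-U_0(m))^2-4\big(\tfrac14(\bt+m)^2-\al_1^2\big)\big(\tfrac14(\bt-m)^2-\al_2^2\big),
\]
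which is (\ref{PV}). \qed

\section{Asymptotics for large $nt$}\label{seclarge}

Equation (\ref{Ueq}) describes an oscillator whose center and frequency drift slowly. Its two modes will turn out to behave like $x^{\mp2\de}e^{\pm2ix}$. We integrate along a curve on which both are bounded, and then return vertically to real $t$.

\subsection{Almost conserved quantities}

Write $r=\Re x$. Fix $t_1\in(t_0,\pi)$, $Q_0\ge1$, and $\de_0$ with $|\Re\de_0|<1$. Let $\eta=(1-|\Re\de_0|)/40$. For $n$ large or $n=\infty$, let
\[
\mathcal D=\{x:\ r_0\le r\le nt_1,\ \ |\Im x+\Re\de_0\ln r|\le\eta\ln r\},
\]
and let $\Sigma\subset\mathcal D$ be the central curve $\Im x=-\Re\de_0\ln r$. In $\mathcal D$, and within distance $O(\ln r)$ of it vertically, $\ka$ and $N^{-1}$ are $O(1/r)$ and $|\rho|\asymp1/r$. Define
\begin{gather*}
k=2i-2\ka h,\qquad u=U-U_0(h)-i\ka\big(\nu\bt-2hU_0(h)\big),\qquad P_\pm=\tfrac12(u\pm U'/k),\\
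J=h+i\ka U_0(h)+\tfrac i4\rho^2U',\qquad E=e^{2ix}(\rho/2)^{2J},\qquad Q_\pm=P_\pm E^{\mp1},
\end{gather*}
and $M=1+|U|+|U'|$. We say that condition $(S_\theta)$ holds at a point if
\[
|h-\de_0|<\theta\eta,\qquad|J-\de_0|<\theta\eta,\qquad|Q_\pm|<\theta Q_0.
\]
In the next lemma, $r_0$ and the implied constants depend only on $\de_0,Q_0,t_1$ and a bound for $|\al_j|,|\bt_j|$.

\begin{lemma}\label{lemslow}
Let $r_0$ be large. If $(S_{1/2})$ holds at one point of $\mathcal D$, then $(S_1)$ holds throughout $\mathcal D$. Moreover, $M$ and $E^{\pm1}$ are $O(r^{4\eta})$ in $\mathcal D$, and
\begin{equation}\label{slow}
\begin{gathered}
h=J-i\ka U_0(J)+O(r^{-2}M),\qquad J'=O(r^{-3}M^2),\\
Q_\pm'=O\big(r^{-2}M^2|E|^{\mp1}+r^{-3}M^2\ln r\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(S_1)$ holds at $x\in\mathcal D$. Then $E^{\pm1}=O(r^{4\eta})$. Since $u=P_++P_-$ and $U'=k(P_+-P_-)$, also $M=O(r^{4\eta})$. The definition of $J$ gives the first relation in (\ref{slow}). By (\ref{heq}) and (\ref{Ueq}),
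\[
u'=U'+O(r^{-2}M),\qquad k'=O(r^{-2}M),\qquad U''=k^2u+O(r^{-2}M^2),
\]
so that $P_\pm'=\pm kP_\pm+O(r^{-2}M^2)$. Similarly,
\[
J'=i\rho^2\big(U-U_0(h)+\tfrac14U''\big)+O(r^{-3}M)=O(r^{-3}M^2).
\]
As $E'/E=2i-2\ka J+2J'\ln(\rho/2)$ and $k=2i-2\ka J+O(r^{-2})$, the estimate for $Q_\pm'$ follows.

In particular $J'=O(r^{-5/2})$, $Q_\pm'=O(r^{-3/2})$ and $h-J=O(1/r)$. Any two points of $\mathcal D$ are joined by two vertical segments and an arc of $\Sigma$. Along such a path, $h$, $J$ and $Q_\pm$ change by $O(r_0^{-1/2})$ as long as $(S_1)$ holds. Starting from $(S_{1/2})$, therefore, $(S_1)$ never fails.
\end{proof}

Under the hypothesis of the lemma, let $J_n$ and $Q_{n,\pm}$ be the values at the right end of $\Sigma$, or the limits if $n=\infty$. Then, in $\mathcal D$,
\begin{equation}\label{ends}
J=J_n+O(r^{-3/2}),\qquad Q_\pm=Q_{n,\pm}+O(r^{-1/2}).
\end{equation}
Suppose the hypothesis holds for $n=\infty$. By Section \ref{seclimit} it then holds for all large $n$, and the uniformity of (\ref{ends}) gives $J_n\to J_\infty$ and $Q_{n,\pm}\to Q_{\infty,\pm}$. It also holds for nearby parameters, and $Q_{\infty,\pm}$ depend holomorphically on them, being uniform limits of holomorphic functions.

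\subsection{Return to real $t$}

For real $t$ we have $|\Im x|\le\pi|\Im\al|$. If $\Re\de_0=0$, such points lie in $\mathcal D$ once $r$ is large. Otherwise we use the next lemma, in which a star denotes the value at $x_*$.

\begin{lemma}\label{lemvert}
Let $\Re\de_0>0$, and let $(S_1)$ hold in $\mathcal D$. Let $x_*\in\Sigma$ have large real part $r$, and let $x=x_*+iy$ with $0\le y\le\Re\de_0\ln r+O(1)$. Put $Z=M_*e^{2y}$ and $\tilde\gamma=\frac14\rho_*^2P_{-*}e^{-2i(x-x_*)}$. Then $Z=O(r^{2-\eta})$, $U=O(Z)$, $h-h_*=O(r^{-2}Z)$, and
\begin{equation}\label{vert}
h=h_*-\frac{2\tilde\gamma}{1+\tilde\gamma}+O\big((r^{-2}M_*+r^{-3}Z)\ln r\big).
\end{equation}
For $\Re\de_0<0$ the same holds with $x=x_*-iy$, $0\le y\le|\Re\de_0|\ln r+O(1)$, $\tilde\gamma=\frac14\rho_*^2P_{+*}e^{2i(x-x_*)}$, and a plus sign before the fraction.
\end{lemma}

\begin{proof}
We treat $\Re\de_0>0$, the other case being its mirror image. The bound on $Z$ follows from $4\eta+2\Re\de_0\le2-\eta$. Put $v=U-U_0(h_*)$, and assume that $|v|\le C_1Z$ up to a given height. Then $h-h_*=O(r^{-2}Z)$ by (\ref{heq}). Since $\rho^2=\rho_*^2+O(r^{-3}\ln r)$, equation (\ref{Ueq}) becomes
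\[
v''+4v=6\rho_*^2v^2+O(Z/r).
\]
The function $v_0=4\rho_*^{-2}\tilde\gamma(1+\tilde\gamma)^{-2}$ solves this equation without the error term, and $\tilde\gamma=O(r^{-2}Z)$ is small. For $d=v-v_0-P_{+*}e^{2i(x-x_*)}$ we have $d,d'=O(M_*/r)$ at $y=0$, and
\[
d''+4d=O(r^{-2}Z|d|+Z/r).
\]
Variation of constants gives
\[
e^{-2y}|d|\le\frac{CM_*(1+y)}r+C\int_0^yr^{-2}Z\,e^{-2\tilde y}|d|\,d\tilde y,
\]
with $Z$ and $d$ evaluated at height $\tilde y$ in the integral. As $\int_0^yr^{-2}Z\,d\tilde y=O(r^{-\eta})$, Gronwall's inequality gives $d=O(Zr^{-1}\ln r)$. Now $|v_0|+|P_{+*}|\le C_2Z$ with $C_2$ independent of $C_1$. For $C_1=2C_2$ and large $r$ the assumed bound thus improves itself, and so it holds on the whole segment. Finally,
\[
h'=i\rho^2U=\frac{4i\tilde\gamma}{(1+\tilde\gamma)^2}+O(r^{-2}M_*+r^{-3}Z\ln r),
\]
and integrating with $\tilde\gamma'=-2i\tilde\gamma$ gives (\ref{vert}).
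\end{proof}

\subsection{The constants of integration}

Set $F_n(t)=D_n(w_t)(\sin t)^{-\Delta}e^{-i\chi t}$.

\begin{lemma}\label{lemF}
Let the parameters lie in $\mathcal P$, and suppose that, for $n=\infty$, $(S_{1/2})$ holds at a point of $\mathcal D$. Then $J_\infty=\de$ and $n(J_n-\de)\to0$. There is $x_0$ such that, as $n\to\infty$, uniformly for $x_0/n\le t\le t_0$,
\begin{equation}\label{Fest}
\frac{F_n(t)}{F_n(t_0)}=1+O((nt)^{-\eta})+o(1),\qquad h=\de+O((nt)^{-\eta})+o(1),\qquad U=O((nt)^{2-\eta}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_n=iN(J_n-\de)$ and
\[
\Lambda=\ln F_n(t)-\ell_nt-\big(U_0(J_n)-U_0(\de)\big)\ln\sin t.
\]
By (\ref{diffid}), $\Lambda'=i(h-J_n+i\ka U_0(J_n))$. This is $O(r^{-3/2})$ in $\mathcal D$, by (\ref{slow}) and (\ref{ends}). On the segments of Lemma \ref{lemvert} it is $O(r^{-3/2}+r^{-2}Z)$, so $\Lambda$ changes there by $O(r^{-\eta})$. Hence, for real $t\le t_0$ with $nt$ large,
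\begin{equation}\label{Lambda}
\Lambda|_t-\Lambda|_{t_0}=O((nt)^{-\eta}).
\end{equation}
By (\ref{FH}), $F_n(t)/F_n(t_0)\to1$ for each fixed $t$. Therefore
\[
e^{\ell_n(t-t_0)}\to(\sin t/\sin t_0)^{U_0(\de)-U_0(J_\infty)},\qquad0<t\le t_0.
\]
So $\Re\ell_n$ is bounded, and the convergence is dominated. The integral of the left side over a short interval ending at $t_0$ is $O(1/|\ell_n|)$ and has a nonzero limit. Thus $\ell_n$ is bounded, and $J_\infty=\de$. The right side is then $1$, which forces every limit point of $\ell_n$ to be $0$. Now (\ref{Fest}) follows from (\ref{Lambda}) and Lemmas \ref{lemslow} and \ref{lemvert}.
\end{proof}

It remains to show that the hypothesis of this lemma can always be met. It is evident for small parameters, and we continue from there.

\begin{proposition}\label{propconn}
Let $n=\infty$ and $\de_0=\de$. For all parameters in $\mathcal P$ we have $(h,J,Q_\pm)\to(\de,\de,c_\pm)$ as $x\to\infty$ along $\Sigma$. In particular, (\ref{Fest}) holds for all parameters in $\mathcal P$.
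\end{proposition}

\begin{proof}
Let $\mathcal P'\subset\mathcal P$ be the interior of the set where the assertion holds. We show that $\mathcal P'$ is nonempty and closed in $\mathcal P$, which suffices because $\mathcal P$ is connected.

When all parameters vanish, $\tau\equiv1$ and $h=U=J=Q_\pm=0$. So with $\de_0=0$ and $Q_0=1$, Lemmas \ref{lemslow} and \ref{lemF} apply in a ball about the origin. Take parameters in this ball with $\Re\de>0$ and $a_1b_2\ne0$, and fix $t\in(0,t_0]$. The symbols $-\xi z_2^{-1}w_t$ and $-z_1\xi^{-1}w_t$ are obtained from $w_t$ by $\bt_2\mapsto\bt_2+1$ and $\bt_1\mapsto\bt_1-1$, respectively. Both shifts replace $\de$ by $\de-1$, so (\ref{FH}) applies to both. Then (\ref{Ushift}) and $G(z+1)=\Ga(z)G(z)$ give
\[
U\sim c_-e^{-2iNt}(2n\sin t)^{2\de},\qquad n\to\infty.
\]
On the other hand, $Nt\in\mathcal D$, and there $U=Q_+E+Q_-E^{-1}+O(1)$. Since $J=\de+o(1/n)$ at this point, $E^{-1}\sim e^{-2iNt}(2n\sin t)^{2\de}$, which tends to infinity. Hence $Q_{\infty,-}=c_-$. In the same way, the shifts $\bt_1\mapsto\bt_1+1$ and $\bt_2\mapsto\bt_2-1$ give $Q_{\infty,+}=c_+$ when $\Re\de<0$ and $a_2b_1\ne0$. By holomorphy both identities hold in the whole ball. For small $\de$, the curve $\Im x=-\Re\de\ln r$ lies in $\mathcal D$. Thus $0\in\mathcal P'$.

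Now let $p_0\in\mathcal P$ be a limit point of $\mathcal P'$. Take $\de_0=\de(p_0)$ and $Q_0=1+4\max|c_\pm(p_0)|$. For $p\in\mathcal P'$ near $p_0$, the curve belonging to $p$ lies in $\mathcal D$, and $(S_{1/2})$ holds far out on it. By Lemma \ref{lemslow} and (\ref{ends}),
\[
(h,J,Q_\pm)=(\de,\de,c_\pm)+O(r^{-1/2})\quad\text{in }\mathcal D,
\]
uniformly in such $p$. Choose a point of $\mathcal D$, with large $r$, at which $\tau(\,\cdot\,;p_0)\ne0$. Letting $p\to p_0$ shows that $(S_{1/2})$ holds at this point for $p_0$, and hence in a ball about $p_0$. In that ball $J_\infty=\de$ by Lemma \ref{lemF}. The holomorphic functions $Q_{\infty,\pm}$ and $c_\pm$ agree on an open subset of the ball, hence everywhere in it. So $p_0\in\mathcal P'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmPV}(c),(d)}

Take $n=\infty$ and $\de_0=\de$. On $\Sigma$ we have $J=\de+O(r^{-3/2})$, so $|E|\asymp1$ and $M=O(1)$. With these bounds, (\ref{slow}) gives on $\Sigma$
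\[
J=\de+O(r^{-2}),\qquad Q_\pm=c_\pm+O(r^{-1}),\qquad h=\de-\frac{iU_0(\de)}x+O(r^{-2}).
\]
If $\Re\de\ne0$, apply Lemma \ref{lemvert} with $y=|\Re\de|\ln r$, so that $x=r$. Then $\tilde\gamma=\gamma+O(x^{2|\Re\de|-3}\ln x)$, with $\gamma$ as in (c). Since $0<|\Re\de|<1$, we obtain
\[
h=\de-\frac{iU_0(\de)}x\mp\frac{2\gamma}{1+\gamma}+O(x^{-2+|\Re\de|}),\qquad x\to+\infty.
\]
If $\Re\de=0$ the same formula holds, because $\Sigma$ is real and $\gamma=O(x^{-2})$. Together with (\ref{sigmah}), this proves (c).

It follows that $\tau$ has no large positive zeros. It has no small ones by Proposition \ref{propsmall}, so $\Omega$ is finite. At a zero $x_1$ of $\tau$ of order $j$ we have $ih\sim j/(x-x_1)$ and $\rho^2U\sim j/(x-x_1)^2$. The most singular terms of (\ref{Ueq}) give $6j=6j^2$, so all zeros are simple. If $\al_1,\al_2,i\bt_1,i\bt_2$ are real, then $w_t\ge0$, so $\tau\ge0$ on $\mathbb R^+$. A nonnegative function has no simple zeros, and therefore $\tau>0$. Then $\si$ is real by (\ref{defsigma}). \qed

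\section{Asymptotics for $D_n(f_t)$}\label{secV}

\subsection{The factor $e^V$}

\begin{proposition}\label{propV}
Let the parameters lie in $\mathcal P$, and let $t=t(n)\in(0,t_0]$ be a sequence for which
\begin{equation}\label{hyp}
|D_n(w_t)|\ge e^{-o(n)},\qquad\sin t\;\partial_t\ln D_n(w_t)=o(n),\qquad U=o(n^2).
\end{equation}
Then
\begin{equation}\label{Vratio}
\ln\frac{D_n(f_t)}{D_n(w_t)}=nV_0+\sum_{k\ge1}kV_kV_{-k}-\sum_{j=1}^2\big(b_jV_+(z_j)+a_jV_-(z_j)\big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
The matrices $Y,\Pi,A$ refer to $w_t$. Estimates in $z$ are uniform at any fixed distance from $\T$.

\emph{A crude bound.} Heine's integral gives $|D_n(f)|\le D_n(|f|)$. For $\phi>0$ a.e., the ratio $D_{k+1}(\phi)/D_k(\phi)$ is continuous in $\phi\in L^1$. By Szeg\H o's theorem \cite[Theorem 2.3.1]{Simon}, it decreases to the geometric mean of $\phi$ as $k\to\infty$. The weights $|z-\xi||w_t(\xi)|$, with $|z|=1$ and $0\le t\le t_0$, form a compact subset of $L^1$ and have geometric mean $1$. By Dini's theorem their determinants are uniformly at most $e^{o(n)}$. So, by (\ref{defY}) and (\ref{hyp}), the first column of $Y$ is at most $e^{o(n)}$ on $\T$. The same bound follows for $Y$ inside $\T$, and for $Yz^{-n\si_3}$ outside, where orthogonality gives $z^nY_{k2}=\frac z{2\pi i}\int_\T\frac{Y_{k1}w_t\,d\xi}{\xi(\xi-z)}$. Hence $\Pi$ and $zA$ are at most $e^{o(n)}$.

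\emph{The matrix $A$ is almost diagonal.} Put $G_+=X_+/n$ and $G_-=X_-\sin t/n$, so that
\begin{equation}\label{zA}
zA(z)=A_\infty+n\,\frac{(z\cos t-1)G_++izG_-}{(z-z_1)(z-z_2)}.
\end{equation}
By (\ref{diffid}) and (\ref{hyp}), $Nm\sin t=Nh\sin t+iU\cos t=o(n^2)$. Since $(n+a)\si_3=X_0+X_+$, (\ref{Gram}) shows that $\ip{\si_3}{G_\pm}$, $\ip{G_\pm}{G_\pm}$ and $\ip{G_+}{G_-}$ are $o(1)$. So the diagonal entries of $G_\pm$ are $o(1)$. If $p_\pm$ and $q_\pm$ are their upper and lower entries, then $p_+q_+$, $p_-q_-$ and $p_+q_-+p_-q_+$ are $o(1)$. It follows that all four products $p_\pm q_\pm$, $p_\pm q_\mp$ are $o(1)$. By (\ref{zA}), the entries themselves are at most $e^{o(n)}$. We can therefore make $G_\pm=o(1)$ by multiplying $Y$ on the left by a constant $d^{\si_3}$ with $|d|^{\pm1}\le e^{o(n)}$. This preserves $R$, (\ref{loop}) and the crude bound, and it gives $zA=\frac n2(\si_3+o(1))$.

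\emph{The matrix $\Pi$ is almost diagonal.} From $\Pi_z=[A,\Pi]$ we get
\begin{equation}\label{off}
|\Pi_{12}|+|\Pi_{21}|\le\frac Cn\|z\Pi_z\|+o(1)\|\Pi\|.
\end{equation}
As $\Pi_{11}^2=1-\Pi_{12}\Pi_{21}$, this implies $\|\Pi\|\le C+\frac Cn\|z\Pi_z\|$. By Cauchy's estimate, $\mathcal M(r)=\max_{|z|\le r}\|\Pi\|$ satisfies
\[
\mathcal M(r)\le C+\tfrac12\mathcal M(r+2C/n)
\]
for $r$ bounded away from $1$. Iterating this a number of times proportional to $n$ overcomes the crude bound, so $\mathcal M(r)=O(1)$. The same argument in the variable $1/z$ works outside $\T$. Now (\ref{off}) shows that $\Pi=\pm\si_3+o(1)$. The signs are fixed by $\Pi(\infty)=\si_3$ and $\Pi(0)=-2A_0/(n+b)$:
\begin{equation}\label{Pi}
\Pi=\si_3+o(1)\quad(|z|>1),\qquad\Pi=-\si_3+o(1)\quad(|z|<1).
\end{equation}

\emph{The function $R$.} Let $z$ stay away from $0$ and $\infty$. Since $R+\frac12\omega=\ip A\Pi$, we have $R=\frac nz(1+o(1))$ outside $\T$ and $R+\omega=-\frac nz(1+o(1))$ inside. By (\ref{loop}) and (\ref{hyp}), $R(R+\omega)=\sum_j\frac{na_j}{z(z-z_j)}+o(n)$. Dividing, we find
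\begin{equation}\label{Ras}
R=\frac{n+b}z-\sum_{j=1}^2\frac{b_j}{z-z_j}+o(1)\quad(|z|>1),\qquad R=-\sum_{j=1}^2\frac{a_j}{z-z_j}+o(1)\quad(|z|<1).
\end{equation}

\emph{Deformation.} Let $\lambda\in[0,1]$ be such that $D_n(e^{\lambda V}w_t)\ne0$. Let $Y^\lambda$ and $R^\lambda$ correspond to this symbol, with $Y^\lambda$ multiplied by the same $d^{\si_3}$. Fix a closed annulus about $\T$ on which $V$ is analytic. Define $S=Y^\lambda e^{\lambda V\si_3/2}Y^{-1}$ in the annulus, and $S=Y^\lambda Y^{-1}$ elsewhere. By (\ref{jump}), $S$ has no jump on $\T$. Its singularities at $z_j$ are removable: the first columns of $Y$ and $Y^\lambda$ are bounded there, and the second columns are $o(|z-z_j|^{-1})$. On entering the annulus, $S$ is multiplied on the right by $e^{\lambda V\Pi/2}$. Put
\[
q=-\lambda V_-,\qquad q=\tfrac\lambda2(V_0+V_+-V_-),\qquad q=\lambda(V_0+V_+)
\]
in the outer, middle and inner regions, respectively. By (\ref{Pi}), $Se^{-q\si_3}$ has jumps $I+o(1)$ on the two boundary circles, and it equals $I$ at infinity. The Cauchy operator is bounded on $L^2$ of these circles, so a Neumann series gives $Se^{-q\si_3}=I+o(1)$ away from them, uniformly in $\lambda$. Hence $R^\lambda=R+\ip\Pi{S^{-1}S_z}$ equals $R-\lambda\,\partial_zV_-+o(1)$ in the outer region and $R-\lambda\,\partial_zV_++o(1)$ in the inner one. Integrate over a circle just outside the annulus and one just inside. By (\ref{var}) and (\ref{Ras}),
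\begin{align*}
\partial_\lambda\ln D_n(e^{\lambda V}w_t)&=\frac1{2\pi i}\Big(\oint_{\rm out}-\oint_{\rm in}\Big)VR^\lambda\,dz\\
&=nV_0-\sum_{j=1}^2\big(b_jV_+(z_j)+a_jV_-(z_j)\big)+2\lambda\sum_{k\ge1}kV_kV_{-k}+o(1).
\end{align*}
For each large $n$ this is bounded in $\lambda$, so the determinant cannot vanish on $[0,1]$. Integration gives (\ref{Vratio}).
\end{proof}

\subsection{Proof of Theorem \ref{thmT}}

Throughout, $-2int$ is bounded away from $\Omega$. For $V=0$ we must show that
\[
\Theta_n(t)=\frac{D_n(w_t)}{D_n(w_0)\,\tau(nt)\,(\sin t/t)^\Delta e^{i\chi t}}=\frac{n^{-\Delta}F_n(t)}{D_n(w_0)\,\tau(nt)\,(nt)^{-\Delta}}
\]
tends to $1$ uniformly. Fix a large $x_1$. For $nt\le x_1$ the convergence follows from Proposition \ref{propsmall}. For $nt\ge x_1$, (\ref{Fest}) gives
\[
F_n(t)/F_n(x_1/n)=1+O(x_1^{-\eta})+o(1).
\]
Putting $t=x/n$ here and letting $n\to\infty$ shows that $\tau(x)x^{-\Delta}=\tau(x_1)x_1^{-\Delta}(1+O(x_1^{-\eta}))$ for all $x\ge x_1$. Hence
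\[
\Theta_n(t)=\Theta_n(x_1/n)\big(1+O(x_1^{-\eta})+o(1)\big),\qquad x_1/n\le t\le t_0.
\]
Letting $n\to\infty$ and then $x_1\to\infty$ proves (\ref{main}) for $V=0$.

For general $V$ we check (\ref{hyp}) along an arbitrary sequence $t(n)$. If $nt\ge x_1$, it follows from (\ref{Fest}), (\ref{diffid}) and (\ref{FH}) at $t_0$. If $nt\le x_1$, then $|D_n(w_t)|$ is bounded below by a power of $n$, by Proposition \ref{propsmall} and (\ref{D0}). By the same proposition and Cauchy's estimates, $t\,\partial_t\ln D_n$ and $t^2\partial_t^2\ln D_n$ are bounded. Since (\ref{diffid}) and (\ref{heq}) give $U=\al^2-\sin^2t\;\partial_t^2\ln D_n$, (\ref{hyp}) holds in this case too.

Thus (\ref{Vratio}) holds uniformly in $t$. Letting $t\to0$ at fixed $n$ shows that it also holds for $t=0$. Subtracting the formula at $0$ from the formula at $t$, and adding the result for $V=0$, gives (\ref{main}). The last assertion of the theorem follows from Theorem \ref{thmPV}(d). \qed

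\begin{thebibliography}{99}
\bibitem{AK} F. V. Andreev and A. V. Kitaev, Connection formulae for asymptotics of the fifth Painlev\'e transcendent on the imaginary axis: I, arXiv:1904.06741.
\bibitem{AN} T. Assiotis and J. Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{BDJ} J. Baik, P. Deift, and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, J. Amer. Math. Soc. 12 (1999), 1119--1178.
\bibitem{BD} N. Bradinoff and M. Duits, On Toeplitz determinants and CUE linear statistics with slow Fourier decay, arXiv:2608.13182.
\bibitem{CMNN} R. Chhaibi, P.-L. M\'eliot, J. Najnudel, and A. Nikeghbali, Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble, arXiv:2611.02205.
\bibitem{CK} T. Claeys and I. Krasovsky, Toeplitz determinants with merging singularities, Duke Math. J. 164 (2015), 2897--2987; arXiv:1403.3639.
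\bibitem{DIK} P. Deift, A. Its, and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, Ann. of Math. 174 (2011), 1243--1299.
\bibitem{DK} M. Duits and R. Kozhan, Relative Szeg\H o asymptotics for Toeplitz determinants, arXiv:1611.01020.
\bibitem{Ehr} T. Ehrhardt, A status report on the asymptotic behavior of Toeplitz determinants with Fisher--Hartwig singularities, Oper. Theory Adv. Appl. 124 (2001), 217--241.
\bibitem{Fahs} B. Fahs, Uniform asymptotics of Toeplitz determinants with Fisher--Hartwig singularities, Comm. Math. Phys. 383 (2021), 685--730.
\bibitem{FIK} A. S. Fokas, A. R. Its, and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, Comm. Math. Phys. 147 (1992), 395--430.
\bibitem{FW1} P. J. Forrester and N. S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: $\mathrm P_{\mathrm{VI}}$, the JUE, CyUE, cJUE and scaled limits, Nagoya Math. J. 174 (2004), 29--114.
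\bibitem{FW2} P. J. Forrester and N. S. Witte, Random matrix theory and the sixth Painlev\'e equation, arXiv:math/0610471.
\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II, Physica D 2 (1981), 407--448.
\bibitem{KW} A. V. Kitaev and N. S. Witte, Boundary conditions for scaled random matrix ensembles in the bulk of the spectrum, arXiv:0706.0359.
\bibitem{Sh} S. Shimomura, Three-parameter solutions of the PV Schlesinger-type equation near the point at infinity and the monodromy data, arXiv:1804.10369.
\bibitem{Simon} B. Simon, Orthogonal Polynomials on the Unit Circle, Part 1, Amer. Math. Soc., Providence, RI, 2005.
\end{thebibliography}

\end{document}
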